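\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{Every Convex Shape Occurs in the Random Tur\'an Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random Tur\'an number $\ex(G_{n,p},F)$ is the largest number of edges in an $F$-free subgraph of $G_{n,p}$. McKinley and Spiro conjectured that for bipartite $F$ its exponent, viewed as a function of $\log_n p$, consists of three line segments. We show that no bounded number of segments suffices. In fact, above the deletion threshold and after a vertical rescaling, every continuous nondecreasing convex curve is approximated arbitrarily well by the exponent of a single connected bipartite graph, and every continuous nondecreasing curve by that of a finite family. We also prove two theorems for every graph containing a cycle. The first determines $\ex(G_{n,p},F)$ up to a factor $O(\log^2 n)$ by a deterministic optimization problem. The second transfers bounds between different densities, and implies that a single graph has at most one flat range. The proofs combine hypergraph containers and dependent random choice with a host graph built from random partial assignments.
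\end{abstract}

\section{Introduction}

For graphs $G$ and $F$, let $\ex(G,F)$ be the largest number of edges in a subgraph of $G$ with no copy of $F$. We use the same notation when $F$ is replaced by a finite family of forbidden graphs. The case $G=K_n$ is the \emph{Tur\'an number} $\ex(n,F)$. Our subject is the \emph{random Tur\'an number} $\ex(G_{n,p},F)$, where $G_{n,p}$ is the binomial random graph. As usual, \emph{a.a.s.}\ means with probability tending to $1$ as $n\to\infty$.

The first change in the behavior of this quantity is located by the following parameter.

\begin{defn}
The \emph{$2$-density} of a graph $F$ is
\[m_2(F)=\max_{F'\sub F,\ v(F')\ge 3}\frac{e(F')-1}{v(F')-2}.\]
\end{defn}

If $F$ has a cycle and $n^{-2}\ll p\ll n^{-1/m_2(F)}$, then a.a.s.\ all copies of $F$ can be destroyed by deleting a vanishing proportion of the edges. For non-bipartite $F$, Conlon and Gowers \cite{CG} and Schacht \cite{Sch} determined $\ex(G_{n,p},F)$ asymptotically above this threshold, and no further change of behavior occurs.

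The bipartite case is richer. F\"uredi \cite{Fur} treated $C_4$, and Kohayakawa, Kreuter and Steger \cite{KKS} and Morris and Saxton \cite{MS} treated longer even cycles. Essentially tight bounds at all densities are also known for $K_{r,t}$ with $t$ large \cite{MS}, for theta graphs with many paths \cite{McS}, and, by recent work of Longbrake and Spiro \cite{LS}, for many graphs with a vertex complete to one part. All of these answers fit one pattern.

\begin{conj}[\cite{McS}]\label{conj:MS}
If $\ex(n,F)=\Theta(n^{2-\alpha})$ with $0<\alpha<1$, then for $p\gg n^{-1/m_2(F)}$ we have a.a.s.
\[\ex(G_{n,p},F)=\max\left\{\Theta(p^{1-\alpha}n^{2-\alpha}),\ n^{2-1/m_2(F)}(\log n)^{O(1)}\right\}.\]
\end{conj}

On a logarithmic scale, then, the curve should rise with slope $1$, stay flat for a while, and finally rise with slope $1-\alpha$.

Much less is known about arbitrary bipartite graphs. Jiang and Longbrake \cite{JL} proved a general upper bound in terms of $\ex(n,F)$, which is usually weaker than Conjecture \ref{conj:MS} predicts. In the other direction, Nie and Spiro \cite{NS}, building on Conlon, Lee and Sidorenko \cite{CLS}, showed that a $2$-balanced graph violating Sidorenko's inequality has no flat range. Since Sidorenko's conjecture has now been disproved \cite{OAIsid}, the three-range pattern can no longer be taken for granted. This leaves the question behind the conjecture: what can the curve $p\mapsto\ex(G_{n,p},F)$ look like? We prove restrictions that hold for every $F$, and we show that the possible curves nevertheless form an infinite-dimensional family.

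\section{Main Results}

It is convenient to measure the curve against the flat line in Conjecture \ref{conj:MS}.

\begin{defn}
Let $\cF$ be a finite family of graphs that each contain a cycle, and let $m=m_2(\cF):=\min_{F\in\cF}m_2(F)$. For $s\in[0,1]$ put $p_s=n^{-(1-s)/m}$. The \emph{upper and lower profiles} $\psi_\cF^+(s)$ and $\psi_\cF^-(s)$ are the limit superior and limit inferior, as $n\to\infty$, of
\[\log_n\frac{\E\,\ex(G_{n,p_s},\cF)}{n^{2-1/m}}.\]
A single graph is regarded as a family with one member.
\end{defn}

Thus $s=0$ is the deletion threshold and $s=1$ is the classical Tur\'an problem. Both profiles are nondecreasing and vanish at $0$. The random Tur\'an number is concentrated (Lemma \ref{lem:conc}), so they also describe its typical value. In this language, Conjecture \ref{conj:MS} predicts that the profile is the maximum of $0$ and one affine function.

\subsection{Bounds for Every Graph}

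One way to find an $F$-free subgraph of $G_{n,p}$ is to intersect it with a fixed template $G$, thin out the result, and delete an edge from each surviving obstruction. The following quantity records the best outcome of this method.

\begin{defn}
An \emph{$F$-cover} of a graph $G$ is a collection $\cB$ of subsets of $E(G)$, each of size at least $2$, such that every copy of $F$ in $G$ contains a member of $\cB$. Write $w_\tau(\cB)=\sum_{B\in\cB}\tau^{|B|}$. Let $\del(n,p,F)$ be the maximum of $\tau e(G)$ over all $G\sub K_n$ and $0\le\tau\le p$ for which $G$ has an $F$-cover with $w_\tau(\cB)\le\tau e(G)/2$.
\end{defn}

Our first theorem says that this method is always optimal up to logarithms.

\begin{thm}\label{thm:del}
For every graph $F$ containing a cycle there is a constant $K$ such that, for all $n\ge3$ and $1/n\le p\le1$,
\[\tfrac12\del(n,p,F)\le\E\,\ex(G_{n,p},F)\le K(\log n)^2\del(n,p,F).\]
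\end{thm}

This is a short consequence of the container theorem of Campos and Samotij \cite{CS}. Its use is that it lets us compare different densities. Write
\[\pi_F(n,p)=\frac{\E\,\ex(G_{n,p},F)}{p\binom n2}\]
for the proportion of edges that can be kept.

\begin{thm}\label{thm:transfer}
Let $F$ contain a cycle, let $m\ge m_2(F)$, and let $K$ be as in Theorem \ref{thm:del}. If $3\le n'\le n$, $1/n\le p\le1$, $0<p'\le1$ and $n'(p')^m\le np^m$, then
\[\pi_F(n,p)\le 2K(\log n)^2\,\pi_F(n',p').\]
\end{thm}

\begin{cor}\label{cor:star}
For every graph $F$ containing a cycle, $\psi_F^+(s)/s$ and $\psi_F^-(s)/s$ are nondecreasing on $(0,1]$. In particular, if either profile is constant on an interval $[s,s']$ with $s<s'$, then it vanishes on $[0,s']$.
\end{cor}

So one feature of Conjecture \ref{conj:MS} holds for all graphs: there is at most one flat range, and it begins at the threshold. When $\ex(n,F)=O(n^{2-\alpha})$, the case $p'=1$ of Theorem \ref{thm:transfer} gives
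\begin{equation}\label{eq:JL}
\E\,\ex(G_{n,p},F)\le p^{1-\alpha m_2(F)}n^{2-\alpha+o(1)}\qquad\text{for }p\ge n^{-1/m_2(F)}.
\end{equation}
This special case is in the spirit of earlier bounds of Ferber, McKinley and Samotij \cite{FMS} and of Jiang and Longbrake \cite{JL}, which also combine vertex sampling with containers. The point of Theorem \ref{thm:transfer} is that $p'$ is arbitrary.

\subsection{Which Shapes Occur}

A convex function with $\psi(0)=0$ satisfies the restriction in Corollary \ref{cor:star}. Our main theorem says that, up to scaling, every such nondecreasing function is a limit of profiles.

\begin{thm}\label{thm:convex}
Let $\psi:[0,1]\to\mathbb R$ be continuous, nondecreasing and convex with $\psi(0)=0$, and let $\ep>0$. Then there are a connected bipartite graph $F$ and a constant $\lambda>0$ such that
\[\left|\psi_F^{\pm}(s)-\lambda\psi(s)\right|<\ep\lambda\qquad\text{for all }s\in[0,1].\]
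\end{thm}

In other words, for each fixed $s$ the exponent of $\ex(G_{n,p_s},F)$ is a.a.s.\ within $\ep\lambda$ of $2-1/m_2(F)+\lambda\psi(s)$. It follows that Conjecture \ref{conj:MS} cannot be repaired by changing its exponents or by adding finitely many ranges.

\begin{cor}\label{cor:phases}
For every $j$ there is a connected bipartite graph $F$ with the following property. There is no piecewise linear function $\phi$ with at most $j$ pieces such that a.a.s.\ $\ex(G_{n,n^{-x}},F)=n^{\phi(x)+o(1)}$ for every $x\in[0,1/m_2(F)]$.
\end{cor}

For finite families we obtain every shape that is not trivially excluded.

\begin{thm}\label{thm:family}
Let $\psi:[0,1]\to\mathbb R$ be continuous and nondecreasing with $\psi(0)=0$, and let $\ep>0$. Then there are a finite family $\cF$ of connected bipartite graphs and a constant $\lambda>0$ such that $|\psi_\cF^{\pm}(s)-\lambda\psi(s)|<\ep\lambda$ for all $s\in[0,1]$.
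\end{thm}

For example, a family can approximate a staircase with any number of steps, which by Corollary \ref{cor:star} a single graph cannot. This contrasts with classical Tur\'an exponents, where every rational value realized by a family \cite{BC} is now known to be realized by one graph \cite{RE}.

\subsection{The Underlying Theorem}

Theorems \ref{thm:convex} and \ref{thm:family} come from explicit graphs whose profiles are nearly straight lines, with slopes that we can tune.

\begin{defn}
A triple $(a,h,r)$ of integers is \emph{admissible} if $1\le h\le r-2$ and $a+1\ge2(r-h)$. For such a triple put
\[\beta=\frac{ar+h-1}{a+1},\qquad\theta=\frac1{a+1},\qquad\delta(x)=\max\left\{x,\ \frac{1+\theta x}{\beta+\theta}\right\}.\]
Given integers $k,t\ge2$, we build a graph in three steps.
\begin{itemize}
\item A \emph{block} has \emph{roots} $w_1,\dots,w_a$, $u_1,\dots,u_{r-2}$ and $y_1,\dots,y_{h-1}$. For each $i\in[t]$ it has a \emph{center} $c_i$ adjacent to $y_1,\dots,y_{h-1}$. For each $i\in[t]$ and $j\in[a]$ it has a vertex $z_{ij}$ adjacent to $c_i$, $w_j$ and $u_1,\dots,u_{r-2}$.
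\item The graph $H$ consists of $k$ disjoint blocks together with, for each pair of centers in different blocks, a new vertex adjacent to just these two centers. We call the new vertices \emph{links}.
\item The graph $F(a,h,r;k,t)$ consists of two disjoint copies of $H$ and one edge joining the two copies of a fixed center.
\end{itemize}
\end{defn}

The graph $F(a,h,r;k,t)$ is connected and bipartite, and it has an automorphism exchanging its two sides.

\begin{thm}\label{thm:lines}
Let $(a,h,r)$ be admissible and let $F=F(a,h,r;k,t)$.
\begin{itemize}
\item[(a)] We have $m_2(F)\le\beta$, and $m_2(F)\to\beta$ as $t\to\infty$.
\item[(b)] For every fixed $x\in[0,1]$ we have $\E\,\ex(G_{n,n^{-x}},F)\le n^{2-\delta(x)+o(1)}$.
\end{itemize}
Moreover, let $(a_j,h_j,r_j)_{j\in J}$ be finitely many admissible triples, with associated functions $\delta_j$, and let $0<\xi\le1/2$.
\begin{itemize}
\item[(c)] There are $k$ and $t_0$ such that, for all $t\ge t_0$, all non-empty $J'\sub J$ and all fixed $x\in[0,1]$,
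\[\E\,\ex\big(G_{n,n^{-x}},\{F(a_j,h_j,r_j;k,t):j\in J'\}\big)\ge n^{2-\max_{j\in J'}\delta_j(x)-\xi-o(1)}.\]
\end{itemize}
\end{thm}

For instance, the triple $(3,1,3)$ gives graphs with $2$-density close to $9/4$ for which
\[p^{1/10}n^{8/5-\xi-o(1)}\le\E\,\ex(G_{n,p},F)\le p^{1/10}n^{8/5+o(1)}\]
whenever $p=n^{-x}$ with $0\le x\le4/9$. The formula in Conjecture \ref{conj:MS} would instead give roughly $\max\{p^{3/5}n^{8/5},n^{14/9}\}$. These graphs also show that \eqref{eq:JL} is asymptotically best possible.

The function $\delta$ has a simple explanation. Intersect $G_{n,n^{-x}}$ with a template of density $n^{-\gamma}$. A center and its neighbors $z_{ij}$ contribute $a+1$ vertices and $\beta(a+1)$ edges, and each edge costs a factor $n^{-x-\gamma}$. The links are too sparse to affect the $2$-density. In our template, however, they force the centers to behave as though they had one more common neighbor. This phantom edge need not lie in $G_{n,p}$, so it costs only $n^{-\gamma}$. Copies of $F$ therefore disappear once $\beta(x+\gamma)+\theta\gamma>1$.

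\medskip
\noindent\textbf{Organization.} Section \ref{sec:prelim} collects three elementary lemmas. In Section \ref{sec:core} we show how to find $H$ in a dense graph and construct the template that avoids it. Section \ref{sec:random} contains the proofs of the results above, and Section \ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We first justify working with expectations.

\begin{lem}\label{lem:conc}
If $Z=\ex(G_{n,p},\cF)$, then $\mathrm{Var}(Z)\le\E Z$. Hence $Z=(1+o(1))\E Z$ a.a.s.\ whenever $\E Z\to\infty$.
\end{lem}
\begin{proof}
For $e\in E(K_n)$ let $Z_e=\ex(G_{n,p}-e,\cF)$. Then $Z-Z_e\in\{0,1\}$, and $Z=Z_e$ unless $e$ belongs to a fixed largest $\cF$-free subgraph. By the Efron--Stein inequality, $\mathrm{Var}(Z)\le\E\sum_e(Z-Z_e)^2\le\E Z$.
\end{proof}

Given graphs $F_1,\dots,F_J$ with marked vertices $v_j\in V(F_j)$, their \emph{chain} is their disjoint union together with the edges $v_1v_2,\dots,v_{J-1}v_J$. Thus $F(a,h,r;k,t)$ is a chain of two copies of $H$. The $2$-density of a graph with a cycle is attained on a $2$-connected subgraph. So if every $F_j$ has a cycle, the chain has $2$-density $\max_j m_2(F_j)$.

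\begin{lem}\label{lem:chain}
Let $F$ be the chain of bipartite graphs $F_1,\dots,F_J$, and let $\Gamma$ be an $n$-vertex graph. Suppose that for each $j$, every bipartite subgraph of $\Gamma$ with parts $A,B$ and more than $E$ edges contains a copy of $F_j$ with $v_j\in A$. Then $\ex(\Gamma,F)=O_J(E+n\log n)$.
\end{lem}
\begin{proof}
Let $G\sub\Gamma$ have $e\ge K(E+n\log n)$ edges, where $K$ is large in terms of $J$. Repeatedly deleting vertices of degree less than $e/2n$, we may assume that $G$ has at least $e/2$ edges and minimum degree at least $(K/2)\log n$. By the Chernoff bound, $V(G)$ has a partition into sets $V_1,V_1',\dots,V_J,V_J'$ such that each vertex has at least a $1/(4J)$ proportion of its neighbors in each set. Write $\vol(U)$ for the sum of the degrees of the vertices in $U$, and note that $\vol(V_1)\ge e/(4J)$.

Let $U_j$ be the set of vertices of $V_j$ that play the role of $v_j$ in some copy of $F_j$ in $G[V_j,V_j']$. By hypothesis $e(V_j\sm U_j,V_j')\le E$, so $\vol(V_j\sm U_j)\le4JE$. Put $U_J^*=U_J$, and for $j<J$ let $U_j^*$ consist of the vertices of $U_j$ with a neighbor in $U_{j+1}^*$. Every edge from $U_j\sm U_j^*$ to $V_{j+1}$ ends outside $U_{j+1}^*$, and hence
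\[\vol(V_j\sm U_j^*)\le4JE+4J\,\vol(V_{j+1}\sm U_{j+1}^*).\]
By induction $\vol(V_1\sm U_1^*)=O_J(E)<\vol(V_1)$, so $U_1^*\ne\emptyset$. This gives a path through $U_1,\dots,U_J$. The corresponding copies of the $F_j$ are disjoint, and together with the path they form a copy of $F$.
\end{proof}

From now on, for an admissible triple we write
\[\kappa=\beta+\theta=\frac{ar+h}{a+1}=r-\frac{r-h}{a+1}.\]
Admissibility gives $a\ge3$, $r\ge3$ and $\kappa\ge r-1/2$, and therefore $\beta>2$.

\begin{lem}\label{lem:density}
Part (a) of Theorem \ref{thm:lines} holds.
\end{lem}
\begin{proof}
A block has $\beta(a+1)t$ edges and $(a+1)t+O(1)$ vertices, so $m_2(F)\ge\beta-O(1/t)$. It remains to show that $m_2(H)\le\beta$.

We distribute a unit of weight from each edge of $H$ among its ends. Let $f=r-\beta=(r-h+1)/(a+1)\in[0,1]$. An edge $c_iz_{ij}$ gives $f$ to $c_i$ and $1-f$ to $z_{ij}$. An edge at a root gives its weight to the other end, and an edge at a link gives its weight to the link. Then roots receive $0$, links receive $2\le\beta$, each $z_{ij}$ receives $r-f=\beta$, and each center receives $h-1+af=\beta$.

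Let $H'\sub H$ have at least three vertices. If $H'$ contains two roots, then $e(H')\le\beta(v(H')-2)$. Otherwise, list its root first (if it has one), then its centers, and then its other vertices. Each vertex has at most two earlier neighbors, so $e(H')-1\le2(v(H')-2)\le\beta(v(H')-2)$.
\end{proof}

\section{Finding and Avoiding the Graph $H$}\label{sec:core}

\subsection{Subdivisions in Unbalanced Graphs}

A block with its roots $u_i$ and $y_i$ removed is the $1$-subdivision of $K_{a,t}$. Its Tur\'an number was bounded by Conlon, Janzer and Lee \cite{CJL}, and unbalanced versions were studied in \cite{KLZ,JL2}. We include a short proof of the form that we need. The division into light and heavy pairs is due to Conlon and Lee \cite{CL}; see also Janzer \cite{Jan}.

\begin{lem}\label{lem:subdiv}
Fix $a,t\ge2$ and $\xi>0$, and let $n$ be large. Let $G$ be a bipartite graph with parts $A,B$ of size at most $n$ and with $\rho|A||B|$ edges. If each of
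\[\rho|A|,\qquad\rho^3|B|^2,\qquad|A|(\rho^2|B|)^a\]
is at least $n^\xi$, then $G$ contains a $1$-subdivision of $K_{a,t}$ whose branch vertices lie in $A$.
\end{lem}
\begin{proof}
Suppose not. The vertices of $B$ with degree below $\rho|A|/2$ meet at most half of the edges. Sorting the others dyadically by degree, we find $D\ge\rho|A|/2$ such that the vertices of $B$ with degree in $[D,2D)$ meet $e_1=\Omega(\rho|A||B|/\log n)$ edges. Delete all other vertices of $B$.

Call two distinct vertices of $A$ \emph{heavy} if they have at least $at$ common neighbors, and \emph{light} if they have at least one but fewer than $at$. A copy of $K_{a,t}$ formed by heavy pairs could be subdivided greedily. So the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} gives
\begin{equation}\label{eq:heavy}
\#\{(c,c')\in S^2: c=c'\text{ or }c,c'\text{ are heavy}\}=O(|S|^{2-1/a})\quad\text{for all }S\sub A.
\end{equation}
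Since $D\ge n^\xi/2$, at least half of the ordered pairs in each $N(z)$ with $z\in B$ are light. Write $\sigma|A|^2$ for the number of ordered light pairs. Then $\sigma|A|^2\ge De_1/(2at)$, that is, $\sigma=\Omega(D\rho|B|/(|A|\log n))$. Using $D\ge\rho|A|/2$ and our hypotheses, we get
\begin{equation}\label{eq:sigma}
\sigma^a|A|\to\infty\qquad\text{and}\qquad\sigma^2|A|/D\to\infty.
\end{equation}

For $W=(w_1,\dots,w_a)\in A^a$, let $S_W$ be the set of vertices that are light with every $w_j$. For $c,c'\in A$, let $M_{c,c'}$ be the number of vertices that are light with both $c$ and $c'$. By Cauchy--Schwarz the average of $M_{c,c'}$ is at least $\sigma^2|A|$, so by convexity
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_W|S_W|^2=\sum_{c,c'}M_{c,c'}^a\ge|A|^2(\sigma^2|A|)^a.
\end{equation}
Call a triple $(W,c,c')$ with $c,c'\in S_W$ \emph{bad} if $c=c'$, or if $c,c'$ are heavy, or if two of the $2a$ sets $N(c)\cap N(w_j)$ and $N(c')\cap N(w_j)$, $j\in[a]$, intersect.

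\begin{claim}
There are $o(\Sigma)$ bad triples.
\end{claim}
\begin{proof}
By \eqref{eq:heavy} and H\"older's inequality, the number of triples in which $c,c'$ are equal or heavy is at most
\[O\Big(\sum_W|S_W|^{2-1/a}\Big)=O\Big(\Sigma\cdot\big(|A|^a/\Sigma\big)^{1/(2a)}\Big).\]
This is $o(\Sigma)$, since $\Sigma/|A|^a\ge(\sigma^a|A|)^2$ by \eqref{eq:Sigma}.

Now fix $c\ne c'$ that are not heavy. If two intersecting sets have the same index $j$, then $w_j$ is adjacent to one of the fewer than $at$ common neighbors of $c$ and $c'$. If they have indices $j\ne j'$, then $w_{j'}$ is adjacent to one of the fewer than $2at$ vertices in $(N(c)\cup N(c'))\cap N(w_j)$. Either way, one entry of $W$ has only $O(D)$ possibilities once the others are given. By H\"older's inequality and \eqref{eq:Sigma}, the number of these triples is at most
\[O(D)\sum_{c,c'}M_{c,c'}^{a-1}\le O(D)\,\Sigma\cdot\big(|A|^2/\Sigma\big)^{1/a}=O\left(\frac{D}{\sigma^2|A|}\right)\Sigma,\]
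which is $o(\Sigma)$ by \eqref{eq:sigma}.
\end{proof}

By the claim, there is a $W$ with $S_W\ne\emptyset$ that lies in fewer than $|S_W|^2/t^2$ bad triples. Choose $c_1,\dots,c_t\in S_W$ independently and uniformly. With positive probability no triple $(W,c_i,c_{i'})$ with $i\ne i'$ is bad. In that case the $at$ sets $N(c_i)\cap N(w_j)$ are non-empty and pairwise disjoint, and the vertices $c_i$ and $w_j$ are all distinct. This gives the required subdivision.
\end{proof}

\subsection{Finding $H$}

The next proof adds the remaining roots one at a time, as in the reduction theorem of Erd\H{o}s and Simonovits \cite{ES}. It handles the links by dependent random choice \cite{AKS}.

\begin{prop}\label{prop:find}
Fix an admissible triple, integers $k,t\ge2$, and $0<\gamma<1/\kappa$. If $n$ is large, then every bipartite graph with parts $X,Y$ of size $n$ and at least $n^{2-\gamma}$ edges contains a copy of $H$ with its centers in $X$. Consequently
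\[\ex(n,F(a,h,r;k,t))\le n^{2-1/\kappa+o(1)}.\]
\end{prop}
\begin{proof}
Let $q=n^{-\gamma}$, and note that $\omega:=q^\kappa n$ is a positive power of $n$. Call $(A,B)$ with $A\sub X$ and $B\sub Y$ an \emph{$(i,j)$-pair} if
\[|A|=\Omega(q^in),\qquad|B|=\Omega(q^jn),\qquad e(A,B)=\Omega(q|A||B|).\]
We only use $i,j\le r-2$. In this range $q|A|$ and $q|B|$ are $\Omega(\omega)$, so removing $O(1)$ vertices from an $(i,j)$-pair leaves an $(i,j)$-pair.

\begin{claim}\label{cl:block}
Every $(1,0)$-pair $(A,B)$ contains a block with its centers in $A$.
\end{claim}
\begin{proof}
Suppose that $(A,B)$ is an $(i,j)$-pair of density $\rho$. Let $A_1$ be the set of vertices of $A$ with at least $\rho|B|/2$ neighbors in $B$. These vertices meet at least half of the edges, so some $y\in B$ has at least $\rho|A|/2$ neighbors in $A_1$. Then $(N(y)\cap A_1,B\sm\{y\})$ is an $(i+1,j)$-pair.

Starting from the given $(1,0)$-pair, apply this step $h-1$ times to choose $y_1,\dots,y_{h-1}$. Then apply it $r-2$ times with the sides exchanged to choose $u_1,\dots,u_{r-2}$. We reach an $(h,r-2)$-pair $(A',B')$ that avoids these vertices, in which $A'$ is complete to the $y_i$ and $B'$ is complete to the $u_i$. Its density $\rho$ satisfies
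\begin{align*}
\rho|A'|&=\Omega(q^{h+1}n)=\Omega(\omega),\\
\rho^3|B'|^2&=\Omega(q^{2r-1}n^2)=\Omega(\omega^2),\\
|A'|(\rho^2|B'|)^a&=\Omega(q^{ar+h}n^{a+1})=\Omega(\omega^{a+1}),
\end{align*}
where the first two lines use $h+1\le r-1$ and $\kappa\ge r-1/2$. Lemma \ref{lem:subdiv} now supplies the vertices $w_j$, $c_i$ and $z_{ij}$.
\end{proof}

Let $L=v(H)$, and call two distinct vertices of $X$ \emph{distant} if they have fewer than $L$ common neighbors. Let $X_1$ be the set of vertices of $X$ with degree at least $qn/2$. Choose $y\in Y$ uniformly at random, put $X_2=N(y)\cap X_1$, and let $Q$ be the number of ordered distant pairs in $X_2$. Then $\E|X_2|^2\ge q^2n^2/4$ and $\E Q\le Ln$, so for some $y$ we have
\[|X_2|^2-\frac{q^2n}{8L}\,Q\ge\frac{q^2n^2}{8}.\]
Since $q^2n\to\infty$, this gives $|X_2|=\Omega(qn)$ and $Q=o(|X_2|^2)$. Discard the half of $X_2$ with the most distant partners. In the remaining set $X_3$, every vertex is distant from only $o(|X_3|)$ others.

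We embed the $k$ blocks in turn. At each stage, remove from $X_3$ and $Y$ all vertices already used, and remove from $X_3$ all vertices distant from an earlier center. Since $X_3\sub X_1$, what remains is a $(1,0)$-pair, and Claim \ref{cl:block} gives the next block. At the end, any two centers in different blocks have at least $L$ common neighbors, so the links can be chosen greedily.

The bound on the Tur\'an number follows from Lemma \ref{lem:chain} with $\Gamma=K_n$ and $E=n^{2-\gamma}$, after padding parts with isolated vertices and letting $\gamma\to1/\kappa$.
\end{proof}

\subsection{Avoiding $H$}

Our template is a random sample from a product space. Hosts of this general kind are used in \cite{CLS,NS}. They also appear in the disproof of Erd\H{o}s's degeneracy conjecture \cite{OAIten}, where vertices attached to pairs constrain a randomly thinned Hamming-distance graph. The host below uses partial assignments instead.

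\begin{defn}
Let $0<\gamma\le1$ and let $M$ be a positive integer. Put $\ell=\lceil\gamma\log_2n\rceil$, $I=[\ell]\times[M]$ and $N=|I|=\ell M$. Split $[n]$ into sets $X,Y$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and label the vertices independently as follows.
\begin{itemize}
\item Each $y\in Y$ receives a uniformly random function $\chi_y:I\to\{\pm1\}$.
\item Each $v\in X$ chooses, in each of the $\ell$ rows of $I$, one coordinate and one sign uniformly at random. We regard the resulting partial function $\chi_v$ as a subset of $I\times\{\pm1\}$.
\end{itemize}
The \emph{template} $T=T(n,\gamma,M)$ joins $v\in X$ to $y\in Y$ whenever $\chi_y$ extends $\chi_v$.
\end{defn}

The key feature of $T$ is that two vertices of $X$ with a common neighbor never give opposite signs to a coordinate.

\begin{prop}\label{prop:avoid}
Fix an admissible triple and $0<\xi\le1/2$. Let $k$ be large in terms of these, let $M$ be large in terms of $k$, and let $t$ be large in terms of $M$. Then for all fixed $x\ge0$ and $\gamma\in[\xi,1]$ with
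\begin{equation}\label{eq:cond}
\beta x+\kappa\gamma\ge1+\xi,
\end{equation}
the graph $G_{n,n^{-x}}\cap T(n,\gamma,M)$ is a.a.s.\ free of $F(a,h,r;k,t)$.
\end{prop}
\begin{proof}
Choose $\zeta>0$ so small that
\begin{equation}\label{eq:zeta}
(2^{-h}+\zeta)\,2^{-a(r-r^2\zeta)}\le2^{-(ar+h)+\xi},
\end{equation}
and let $k$ satisfy $3/k+\sqrt{2/k}\le2\zeta$. For $U\sub Y$ write $\chi_U=\prod_{y\in U}\chi_y$. If $M$ is large, the following hold a.a.s.
\begin{itemize}
\item[(R1)] Any two distinct vertices of $X$ choose at most $\zeta\ell$ common coordinates.
\item[(R2)] We have $\left|\sum_{\iota\in I}\chi_U(\iota)\right|\le N/k$ for every $U\sub Y$ with $1\le|U|\le2h$.
\end{itemize}
Indeed, a given pair violates (R1) with probability at most $2^\ell M^{-\zeta\ell}$. By Hoeffding's inequality, a given set violates (R2) with probability at most $2\exp(-\ell M/(2k^2))$. Since $\ell\ge\xi\log_2n$, a union bound applies.

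Each center of a block is adjacent to $h-1$ roots, which confines its label to about a $2^{-(h-1)}$ proportion of $I\times\{\pm1\}$. The next claim shows that the links cost a further factor of $2$. Call $\cS\sub I\times\{\pm1\}$ \emph{small} if $|\cS|\le(2^{-h}+\zeta)\cdot2N$.

\begin{claim}\label{cl:small}
If (R2) holds, then every copy of $H$ in $T$ with its centers in $X$ has a block in which the labels of all centers are contained in one small set.
\end{claim}
\begin{proof}
For $g\in[k]$, let $\cS_g$ be the union of the labels of the centers in block $g$, and let $Y_g\sub Y$ be the set of its roots $y_1,\dots,y_{h-1}$. Let $I_g$ be the set of coordinates that are chosen by a center of block $g$ and by no center of another block. The sets $I_g$ are disjoint.

Any two centers in different blocks have a common neighbor. So if a coordinate $\iota$ is chosen by centers of at least two blocks, then all centers choosing it give it the same sign. Call this sign $\chi(\iota)$, and extend $\chi$ arbitrarily to a function $I\to\{\pm1\}$. Every element of $\cS_g$ whose coordinate $\iota$ lies outside $I_g$ equals $(\iota,\chi(\iota))$, and it satisfies $\chi_y(\iota)=\chi(\iota)$ for all $y\in Y_g$. Therefore
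\[|\cS_g|\le2|I_g|+\sum_{\iota\in I}\prod_{y\in Y_g}\frac{1+\chi(\iota)\chi_y(\iota)}2.\]
Expand the product, and apply (R2) to the non-empty subsets of $Y_g$ of even size. This gives
\[|\cS_g|\le2|I_g|+2^{1-h}N+\frac Nk+\langle\chi,f_g\rangle,\qquad\text{where }f_g=2^{1-h}\sum_{U\sub Y_g,\ |U|\text{ odd}}\chi_U\]
and $\langle\cdot,\cdot\rangle$ is the standard inner product on $\mathbb R^I$.

We have $|f_g|\le1$ pointwise. The sets $Y_g$ are disjoint, so (R2) gives $|\langle f_g,f_{g'}\rangle|\le N/k$ for $g\ne g'$. Hence $\|\sum_gf_g\|_2^2\le2kN$, and by Cauchy--Schwarz $\sum_g\langle\chi,f_g\rangle\le\sqrt{2k}\,N$. Averaging over $g$, we find a block with
\[|\cS_g|\le\left(2^{1-h}+3/k+\sqrt{2/k}\right)N\le(2^{-h}+\zeta)\cdot2N.\qedhere\]
\end{proof}

Let $p=n^{-x}$. In any copy of $F(a,h,r;k,t)$ in the bipartite graph $T$, one of the two copies of $H$ has its centers in $X$. By Claim \ref{cl:small}, it is enough to show that a.a.s.\ there is no small set $\cS$ and block in $G_{n,p}\cap T$ such that the centers lie in $X$, their labels lie in $\cS$, and (R1) holds for the vertices of the block.

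Fix $\cS$, and fix an injection of the vertices of a block into $[n]$ that respects the sides. We bound the probability that it has these properties in three steps.
\begin{itemize}
\item Expose the labels in $X$. By the AM--GM inequality applied to the $\ell$ rows, a given center has its label in $\cS$ with probability at most $(|\cS|/2N)^\ell\le(2^{-h}+\zeta)^\ell$. These $t$ events are independent.
\item Expose the labels of the vertices $z_{ij}$. Given (R1), the $r$ neighbors of $z_{ij}$ together choose at least $(r-r^2\zeta)\ell$ coordinates. So $z_{ij}$ is adjacent in $T$ to all of them with probability at most $2^{-(r-r^2\zeta)\ell}$. These $at$ events are conditionally independent.
\item The edges of the block lie in $G_{n,p}$ with probability $p^{\beta(a+1)t}$.
\end{itemize}
There are at most $4^N\le(2n)^{2M}$ choices for $\cS$, and at most $n^{a+r+h+(a+1)t}$ injections. By \eqref{eq:zeta}, the total probability is at most
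\[(2n)^{2M}n^{a+r+h}\left(n^{a+1}p^{\beta(a+1)}2^{-(\kappa(a+1)-\xi)\ell}\right)^t.\]
Since $2^{-\ell}\le n^{-\gamma}$, condition \eqref{eq:cond} shows that the expression in parentheses is at most
\[n^{(a+1)(1-\beta x-\kappa\gamma)+\xi\gamma}\le n^{-(a+1)\xi+\xi}\le n^{-\xi}.\]
The total therefore tends to $0$ once $\xi t>2M+a+r+h$.
\end{proof}

\section{Random Tur\'an Results}\label{sec:random}

\subsection{Using Containers}

We use Theorem A of Campos and Samotij, stated here for the hypergraph whose edges are the copies of $F$ in a graph $G$.

\begin{thm}[\cite{CS}]\label{thm:CS}
Let $F$ have $b$ edges, let $G$ be a graph, and let $0<\tau\le1/(8b^2)$. There is a collection of subgraphs $C\sub G$, indexed by subsets of $E(G)$ of size at most $8b^2\tau e(G)$, with the following properties. Every $F$-free subgraph of $G$ is contained in some $C$, and every $C$ has an $F$-cover $\cB$ with $w_\tau(\cB)\le\tau e(C)$.
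\end{thm}

The lower bound in Theorem \ref{thm:del} and the comparison between densities both come from the next lemma.

\begin{lem}\label{lem:sample}
Under the hypotheses of Theorem \ref{thm:transfer},
\[\pi_F(n',p')\ge\frac{\del(n,p,F)}{2p\binom n2}.\]
\end{lem}
\begin{proof}
Let $G,\tau,\cB$ attain $\del(n,p,F)$. We may discard the members of $\cB$ that lie in no copy of $F$. Each remaining $B\in\cB$ spans $v(B)\ge3$ vertices and satisfies $|B|-1\le m(v(B)-2)$.

Put $\nu=n'/n$ and $\nu_2=\binom{n'}2/\binom n2$. Choose a uniformly random set of $n'$ vertices and place a copy of $G_{n',p'}$ on it. Keep each of its edges that belongs to $G$ independently with probability $\tau/p$. An edge of $G$ survives with probability $\nu_2\tau p'/p$. Since $p'/p\le\nu^{-1/m}$, a set $B\in\cB$ survives with probability at most
\[\nu_2\,\nu^{v(B)-2}\left(\frac{\tau p'}p\right)^{|B|}\le\nu_2\,\frac{p'}p\,\tau^{|B|}\,\nu^{v(B)-2-(|B|-1)/m}\le\nu_2\,\frac{p'}p\,\tau^{|B|}.\]
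Deleting one edge from each surviving member of $\cB$ leaves an $F$-free graph. Hence
\[\E\,\ex(G_{n',p'},F)\ge\nu_2\frac{p'}p\big(\tau e(G)-w_\tau(\cB)\big)\ge\nu_2\frac{p'}{2p}\del(n,p,F).\]
Dividing by $p'\binom{n'}2$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:del}]
The lower bound is Lemma \ref{lem:sample} with $(n',p')=(n,p)$.

For the upper bound, let $b=e(F)$ and $\Lambda=4\del(n,p,F)$. Taking $G$ to be a star shows that $\Lambda\ge4p(n-1)\ge2$. Suppose that $G\sub K_n$ has at least $8b^2\Lambda/p$ edges, and apply Theorem \ref{thm:CS} with $\tau=\Lambda/e(G)\le p/(8b^2)$. This produces at most $n^{16b^2\Lambda}$ containers. Each container $C$ has an $F$-cover $\cB$ with
\[w_{\tau/2}(\cB)\le\tfrac14w_\tau(\cB)\le\tfrac12\cdot\tfrac\tau2\,e(C),\]
because all members of $\cB$ have size at least $2$. By the definition of $\del$, we have $\tau e(C)/2\le\Lambda/4$, which means that $e(C)\le e(G)/2$.

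Start from $K_n$ and repeat this step on every container that is still too large. After at most $2\log_2n$ rounds we have $\exp(O(\Lambda\log^2n))$ graphs, each with fewer than $8b^2\Lambda/p$ edges, such that every $F$-free graph on $[n]$ lies in one of them.

Each of these graphs meets $G_{n,p}$ in a binomial number of edges with mean at most $8b^2\Lambda$. If $K'$ is a large constant and $R=K'\Lambda\log^2n$, this number exceeds $R$ with probability at most $2^{-R}$. A union bound gives $\Pr[\ex(G_{n,p},F)>R]\le n^{-2}$, and so $\E\,\ex(G_{n,p},F)\le R+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Combine the upper bound in Theorem \ref{thm:del} with Lemma \ref{lem:sample}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:star}]
Let $m=m_2(F)$, and let $\psi_n(s)$ be the logarithm appearing in the definition of the profiles. Then $\pi_F(n,p_s)=n^{\psi_n(s)-s/m+o(1)}$. Given $0<s<s'\le1$, put $n'=\lfloor n^{s/s'}\rfloor$ and $p'=(n')^{-(1-s')/m}$. We have $n'(p')^m=(n')^{s'}\le n^s=np_s^m$, so Theorem \ref{thm:transfer} gives
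\[\psi_n(s)-\frac sm\le\frac s{s'}\left(\psi_{n'}(s')-\frac{s'}m\right)+o(1).\]
That is, $\psi_n(s)/s\le\psi_{n'}(s')/s'+o(1)$. As $n$ grows, $n'$ takes every large integer value, so this inequality passes to both profiles.

Finally, suppose that a profile equals $c$ on $[s,s']$, where we may assume $s>0$. Then $c/s\le c/s'$, and $c\ge0$ by the usual deletion bound. So $c=0$, and monotonicity completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lines}}

\begin{proof}
Part (a) is Lemma \ref{lem:density}.

For (b), if $x\ge1/\beta$ then $\delta(x)=x$ and the bound is trivial. Otherwise apply Theorem \ref{thm:transfer} with $m=\beta$, $p'=1$ and $n'=\lfloor n^{1-\beta x}\rfloor$, which is allowed by (a). Proposition \ref{prop:find} gives $\pi_F(n',1)\le(n')^{-1/\kappa+o(1)}$. Thus
\[\E\,\ex(G_{n,n^{-x}},F)\le n^{2-x-(1-\beta x)/\kappa+o(1)}=n^{2-(1+\theta x)/\kappa+o(1)}.\]

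For (c), choose $k$, then $M$, and then $t_0$ so that Proposition \ref{prop:avoid} applies to all of the given triples. Put
\[\gamma=\max_{j\in J'}\delta_j(x)-x+\xi.\]
Since $0\le\delta_j(x)-x\le1/\kappa_j<1/2$, we have $\gamma\in[\xi,1]$. For each $j\in J'$ we have $x+\gamma\ge(1+\theta_jx)/\kappa_j+\xi$, which implies \eqref{eq:cond}. So a.a.s.\ $G_{n,n^{-x}}\cap T(n,\gamma,M)$ contains none of the forbidden graphs.

Each pair in $X\times Y$ is an edge of this graph with probability $n^{-x}2^{-\ell}$, and these events are pairwise independent. Since $x+\gamma\le3/2$, Chebyshev's inequality shows that the graph a.a.s.\ has $\Theta(n^{2-x-\gamma})$ edges, as required.
\end{proof}

\subsection{Proof of Theorems \ref{thm:convex} and \ref{thm:family}}

\begin{proof}
We prove the two theorems together. The plan is to write $\psi$ approximately in terms of affine functions, and to realize each affine function by an admissible triple. Chains then take maxima, and families take minima.

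\medskip
\emph{Step 1: approximating $\psi$.} We first find a function
\[g(s)=\min_{i}\ \max_{j\in J_i}\,(\mu_js-b_j)\]
with $\|g-\psi\|_\infty<\ep/2$, where the index sets are finite and all $\mu_j\ge0$.

If $\psi$ is convex, a fine piecewise linear interpolation has this form with a single index $i$. In general, take a fine grid $0=s_0<s_1<\dots<s_d=1$ and a large constant $L$, and use
\[g(s)=\min_i\max\{\psi(s_i),\ \psi(s_i)+L(s-s_i)\}.\]
By monotonicity and uniform continuity, each maximum is at least $\psi(s)-\ep/4$. The maximum belonging to the least grid point $s_i\ge s$ is at most $\psi(s)+\ep/4$.

After a small perturbation we may assume that every $\mu_j$ is positive and every $b_j$ is rational. After adding a small rational constant we may also assume that $g(0)=0$.

Now take a large integer $U$, put $v_j=\lceil(U+b_j)/\mu_j\rceil$, and replace $\mu_j$ by the rational number $(U+b_j)/v_j$. As $U\to\infty$ this change tends to $0$ and $v_j\to\infty$. So we may assume that $\|g-\psi\|_\infty<\ep/2$ still holds, and that
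\[v_j\mu_j=U+b_j\quad\text{and}\quad v_j\ge3\qquad\text{for all }j.\]

\medskip
\emph{Step 2: choosing the triples.} Fix an integer $r\ge\max_jv_j$ and put $h_j=r-v_j+1$, so that $1\le h_j\le r-2$. Let $\eta>0$ be small and such that every $1/(\eta\mu_j)$ is an integer. Put $a_j=1/(\eta\mu_j)-1$. For small $\eta$ the triples $(a_j,h_j,r)$ are admissible. Writing $m=r-\eta U$, their parameters are
\[\theta_j=\eta\mu_j,\qquad\beta_j=r-v_j\theta_j=m-\eta b_j.\]
In what follows, implied constants do not depend on $\eta$ or $s$. Let $\lambda=\eta/r^2$. For $x=(1-s)/m$ we compute
\[\frac1m-\frac{1+\theta_jx}{\beta_j+\theta_j}=\frac{\eta(\mu_js-b_j)}{m(\beta_j+\theta_j)}=\lambda(\mu_js-b_j)+O(\eta^2),\qquad\frac1m-x=\frac sm.\]
The function $g$ is Lipschitz and $g(0)=0$, so $\lambda g(s)\le s/m$ when $\eta$ is small. It follows that
\begin{equation}\label{eq:match}
\frac1m-\max_i\min_{j\in J_i}\delta_j(x)=\min\left\{\frac sm,\ \lambda g(s)+O(\eta^2)\right\}=\lambda g(s)+O(\eta^2).
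\end{equation}

\medskip
\emph{Step 3: assembling the graphs.} Apply Theorem \ref{thm:lines}(c) to these triples with $\xi=\eta^2$. Take $t$ so large that also $\beta_j-\xi\le m_2(Q_j)\le\beta_j$ for every $j$, where $Q_j=F(a_j,h_j,r;k,t)$. Let $F_i$ be a chain of the graphs $Q_j$ with $j\in J_i$, marked arbitrarily, and let $\cF$ be the family of all the $F_i$. Its members are connected and bipartite, and it has only one member when $\psi$ is convex. Since
\[\min_i\max_{j\in J_i}\beta_j=m+\eta g(0)=m,\]
we have $m-\xi\le m_2(\cF)\le m$.

Fix $s\in[0,1]$, put $x'=(1-s)/m_2(\cF)$ and $\Gamma=G_{n,n^{-x'}}$, and let
\[\delta^*=\max_i\min_{j\in J_i}\delta_j(x').\]
Each $Q_j$ is connected and has an automorphism exchanging its sides. So a bipartite graph containing $Q_j$ contains a copy with the marked vertex on either prescribed side. Lemma \ref{lem:chain} therefore gives
\[\ex(\Gamma,F_i)=O\Big(\sum_{j\in J_i}\ex(\Gamma,Q_j)+n\log n\Big).\]
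Using Theorem \ref{thm:lines}(b) and minimizing over $i$, we get $\E\,\ex(\Gamma,\cF)\le n^{2-\delta^*+o(1)}$.

For the reverse bound, choose for each $i$ an index $j(i)\in J_i$ that minimizes $\delta_j(x')$. A graph containing none of the $Q_{j(i)}$ is $\cF$-free, so Theorem \ref{thm:lines}(c) gives $\E\,\ex(\Gamma,\cF)\ge n^{2-\delta^*-\xi-o(1)}$.

Both profiles of $\cF$ at $s$ thus lie within $\xi$ of $1/m_2(\cF)-\delta^*$. The functions $\delta_j$ are $1$-Lipschitz, and $|x'-x|\le\xi$. So \eqref{eq:match} yields
\[\psi_\cF^\pm(s)=\lambda g(s)+O(\eta^2).\]
For small $\eta$ the error term is less than $\ep\lambda/2$, which proves both theorems.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phases}]
Apply Theorem \ref{thm:convex} with $\psi(s)=s^2$ and $\ep=1/(9j^2)$. Suppose that $\phi$ exists. By Lemma \ref{lem:conc}, the function $\psi_F^+/\lambda$ is then affine on the interior of some interval of length $1/j$. But every affine function is at uniform distance at least $1/(8j^2)$ from $s^2$ on such an interval, a contradiction.
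\end{proof}

\section{Concluding Remarks}\label{sec:conc}

Theorem \ref{thm:family} identifies all continuous limiting shapes for finite families. For single graphs a gap remains: Corollary \ref{cor:star} requires $\psi(s)/s$ to be nondecreasing, while Theorem \ref{thm:convex} supplies the convex functions.

\begin{quest}
Is the upper profile of every bipartite graph containing a cycle convex? If not, does Theorem \ref{thm:convex} extend to every continuous $\psi\ge0$ with $\psi(s)/s$ nondecreasing?
\end{quest}

Our results determine the exponents of our graphs to any prescribed accuracy, but not exactly. In particular, we do not prove that these graphs satisfy the hypothesis $\ex(n,F)=\Theta(n^{2-\alpha})$ of Conjecture \ref{conj:MS}. What we prove is that its conclusion fails for them for every choice of $\alpha$. Our error $\xi$ also hides the behavior at densities very close to $1$, so the following remains open here.

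\begin{quest}
If $F$ contains a cycle and $\ex(n,F)=O(n^{2-\alpha})$, is there an $\ep>0$ such that a.a.s.\ $\ex(G_{n,p},F)\le p^{1-\alpha}n^{2-\alpha+o(1)}$ for all $p\ge n^{-\ep}$?
\end{quest}

Finally, in Theorem \ref{thm:convex} the scale $\lambda$ is small and $m_2(F)$ grows as $\ep\to0$. It would be interesting to know whether graphs of bounded $2$-density can already have arbitrarily many phases.

\begin{thebibliography}{99}

\bibitem{AKS} N.~Alon, M.~Krivelevich, and B.~Sudakov. Tur\'an numbers of bipartite graphs and related Ramsey-type questions. \emph{Combin. Probab. Comput.}, 12:477--494, 2003.

\bibitem{BC} B.~Bukh and D.~Conlon. Rational exponents in extremal graph theory. \emph{J. Eur. Math. Soc.}, 20:1747--1757, 2018.

\bibitem{CS} M.~Campos and W.~Samotij. Towards an optimal hypergraph container lemma. arXiv:2408.06617.

\bibitem{CG} D.~Conlon and W.~T.~Gowers. Combinatorial theorems in sparse random sets. \emph{Ann. of Math.}, 184:367--454, 2016.

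\bibitem{RE} D.~Conlon, O.~Janzer, T.~Jiang, J.~Kim, J.~Lee, H.~Liu, S.~Longbrake, and L.~Yepremyan. A proof of the rational exponents conjecture. arXiv:2610.18713.

\bibitem{CJL} D.~Conlon, O.~Janzer, and J.~Lee. More on the extremal number of subdivisions. \emph{Combinatorica}, 41:465--494, 2021.

\bibitem{CL} D.~Conlon and J.~Lee. On the extremal number of subdivisions. \emph{Int. Math. Res. Not.}, 2021(12):9122--9145, 2021.

\bibitem{CLS} D.~Conlon, J.~Lee, and A.~Sidorenko. Extremal numbers and Sidorenko's conjecture. \emph{Int. Math. Res. Not.}, 2024.

\bibitem{ES} P.~Erd\H{o}s and M.~Simonovits. Some extremal problems in graph theory. In \emph{Combinatorial Theory and its Applications I}, pages 377--390. North-Holland, 1970.

\bibitem{FMS} A.~Ferber, G.~McKinley, and W.~Samotij. Supersaturated sparse graphs and hypergraphs. \emph{Int. Math. Res. Not.}, 2020(2):378--402, 2020.

\bibitem{Fur} Z.~F\"uredi. Random Ramsey graphs for the four-cycle. \emph{Discrete Math.}, 126:407--410, 1994.

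\bibitem{Jan} O.~Janzer. Improved bounds for the extremal number of subdivisions. arXiv:1809.00468.

\bibitem{JL} T.~Jiang and S.~Longbrake. Balanced supersaturation and Tur\'an numbers in random graphs. \emph{Advances in Combinatorics}, 2024.

\bibitem{JL2} T.~Jiang and S.~Longbrake. Regularization and asymmetric extremal numbers of subdivisions. arXiv:2507.03261.

\bibitem{KLZ} L.~K\"odm\"on, A.~Li, and J.~Zeng. Unbalanced Zarankiewicz problem for bipartite subdivisions with applications to incidence geometry. arXiv:2412.10204.

\bibitem{KKS} Y.~Kohayakawa, B.~Kreuter, and A.~Steger. An extremal problem for random graphs and the number of graphs with large even-girth. \emph{Combinatorica}, 18:101--120, 1998.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.}, 3:50--57, 1954.

\bibitem{LS} S.~Longbrake and S.~Spiro. Random Tur\'an problems for graphs with a vertex complete to one part. arXiv preprint, April 2026.

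\bibitem{McS} G.~McKinley and S.~Spiro. The random Tur\'an problem for theta graphs. arXiv:2305.16550.

\bibitem{MS} R.~Morris and D.~Saxton. The number of $C_{2\ell}$-free graphs. \emph{Adv. Math.}, 298:534--580, 2016.

\bibitem{NS} J.~Nie and S.~Spiro. Sidorenko hypergraphs and random Tur\'an numbers. arXiv:2309.12873.

\bibitem{OAIsid} OpenAI. A counterexample to Sidorenko's conjecture. Preprint, September 2026.

\bibitem{OAIten} OpenAI. Counterexamples to the compactness and degeneracy conjectures for extremal numbers. In \emph{Ten Advances in Mathematics and Theoretical Computer Science}, 2026.

\bibitem{Sch} M.~Schacht. Extremal results for random discrete structures. \emph{Ann. of Math.}, 184:333--365, 2016.

\end{thebibliography}

\end{document}
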